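\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[1]{\overline{#1}}

\title{Rotation Gray codes for all binary tree patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gregor, M\"utze and Namrata showed that the $n$-vertex binary trees avoiding fixed `friendly' tree patterns can be listed by slides, in time $\cO(n^2)$ per tree, where a slide may consist of linearly many rotations.
We prove that for \emph{every} tree pattern, the avoiding trees have a cyclic listing in which consecutive trees differ by at most two rotations.
This is best possible: one rotation, or even one slide, is not always enough, and for two forbidden patterns no bounded number is.
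With three rotations per step, we generate the trees avoiding any fixed pattern in constant worst-case time per tree.
We also reduce the delay of the slide Gray code for friendly patterns from quadratic to constant.
\end{abstract}

\maketitle

\section{Introduction}

Many families of binary trees are described by a forbidden substructure.
Rowland~\cite{Row10} studied contiguous patterns, whose edges must be matched to edges of the host tree.
Dairyko, Pudwell, Tyner and Wynn~\cite{DPTW12} studied non-contiguous patterns, whose edges may be stretched to paths.
Gregor, M\"utze and Namrata~\cite{GMN23} allowed both kinds of edges in one pattern.
This paper is about Gray codes for the resulting classes, that is, listings in which each tree arises from the previous one by a small change; see~\cite{Mue23} for a survey.

\subsection{The Gregor--M\"utze--Namrata algorithm}

If nothing is forbidden, one rotation per step suffices, and the listing can be computed in constant time per tree~\cite{LRR93}.
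Using the framework of~\cite{HHMW22}, this listing was extended in~\cite{GMN23} to \emph{friendly} patterns.
In such a pattern the largest vertex has a parent and a left child, at most one of its two edges is contiguous, and no other edge on the right branch of the root is contiguous.
For friendly patterns of sizes $k_1,\ldots,k_\ell$, Algorithm~S of~\cite{GMN23} lists the avoiding $n$-vertex trees by one \emph{slide} per step, and it can be implemented with delay $\cO(n^2\sum k_i^2)$~\cite[Thms.~3 and~10]{GMN23}.
A slide is a sequence of up to $n-1$ rotations.
To our knowledge, these are the best results known.
Efficient generation for non-friendly patterns is posed as an open problem in~\cite[Sec.~9]{GMN23}, already for purely contiguous or purely non-contiguous patterns.

In related work, Acharya, M\"utze and Verciani~\cite{AMV24} studied Hamilton cycles in a different induced subgraph of the rotation graph, and Amarilli and Monet~\cite{AM23} studied listing the words of a regular language by bounded edits.

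\subsection{Our results}

We write $\cT_n(P)$ for the set of $n$-vertex binary trees that avoid the pattern~$P$.
Our main result makes no assumption on~$P$, and it replaces slides by a bounded number of rotations.

\begin{theorem}\label{thm:main}
For every tree pattern $P$ and every $n\geq 1$, the trees in $\cT_n(P)$ have a cyclic ordering in which any two consecutive trees differ by at most two rotations.
\end{theorem}

As with slides, the tree passed in the middle of a step may contain~$P$.
Both the number two and the restriction to one pattern are necessary.
In the next statement, a pattern is named by its preorder sequence.

\begin{theorem}\label{thm:lower}
Consider the contiguous patterns $123$, $213$ and $312$.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item For $n\geq 8$, the set $\cT_n(123)$ cannot be listed by single slides.
\item For $n\geq 2$, every listing of $\cT_n(213)\cap\cT_n(312)$ has a step that requires at least $n-1$ slides.
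\end{enumerate}
\end{theorem}

Our proof of Theorem~\ref{thm:main} does not give an efficient algorithm.
With one more rotation per step, however, we achieve optimal delay.
Our algorithms run on a word RAM and update a single tree in place.

\begin{theorem}\label{thm:algo}
For every tree pattern $P$ with $k$ vertices, $\cT_n(P)$ can be generated with delay $\cO(kn^2)$ by at most three rotations per step, such that all intermediate trees also avoid~$P$.
For fixed $P$, this can be done with worst-case delay $\cO(1)$, using $\cO(n^2)$ initialization time and memory.
\end{theorem}

\begin{theorem}\label{thm:friendly}
For every fixed finite set of friendly patterns, the listing of Algorithm~S can be generated with worst-case delay $\cO(1)$, using $\cO(n^2)$ initialization time and memory.
\end{theorem}

The main idea is to simplify a tree in postorder.
To do this without creating~$P$, one only needs to know the neighborhood of a single vertex of~$P$.

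\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes notation.
In Section~\ref{sec:span} we construct a spanning tree of the rotation graph on $\cT_n(P)$.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:two}, Theorems~\ref{thm:algo} and~\ref{thm:friendly} in Section~\ref{sec:algo}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.
Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Binary tree notions}

The vertices of a binary tree $T$ are labeled $1,\ldots,n$ as in a search tree.
The \emph{subtree} $T(i)$ consists of $i$ and all its descendants, and $L(i)$ and $R(i)$ are the left and right subtree of~$i$.
We write $\eps$ for the empty tree, $\bullet$ for a single vertex, and $(A,B)$ for a root with left subtree $A$ and right subtree~$B$.
The left path $\lambda_m$ and the right path $\rho_m$ on $m\geq0$ vertices are the \emph{straight paths}.
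For a side $s\in\{L,R\}$, the opposite side is $\bar s$, and the \emph{$s$-branch} of a vertex consists of the vertices reached from it along $s$-edges, including itself.
Of two vertices that are incomparable in the ancestor order, the smaller one lies \emph{to the left} of the other.
In \emph{postorder}, the predecessors of $i$ are its proper descendants and the vertices to its left.
A tree is a \emph{caterpillar} if its non-leaves are pairwise comparable.

A \emph{rotation} replaces a subtree $(A,(B,C))$ by $((A,B),C)$ or vice versa.
It is specified by an edge, and it moves the larger end of this edge up or down.
A \emph{slide} is a sequence of rotations that all have the same larger end and move it in the same direction.
Two trees are \emph{neighbors} if they differ by one rotation, and \emph{close} if they differ by at most two.
We regard any set of trees as a graph under the neighbor relation.
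Rotations of disjoint edges commute.
The five ways of rearranging three vertices that form a connected piece of a tree form a 5-cycle, a \emph{pentagon}, so any two of them are close.

A \emph{context} $C$ is a tree with a distinguished leaf, its \emph{hole}, and $C[F]$ arises by replacing the hole with a nonempty tree~$F$.
Each maximal subtree disjoint from the path between the root and the hole \emph{hangs} to the left or to the right of this path.
The context is \emph{thin} if every hanging subtree has at most one vertex.

\subsection{Pattern-avoiding binary trees}

A \emph{tree pattern} $P$ is a binary tree in which each edge is declared contiguous or non-contiguous.
An \emph{occurrence} of $P$ in $T$ is a map $f$ on the vertices such that whenever $y$ is the $s$-child of $x$, the vertex $f(y)$ lies in the $s$-subtree of $f(x)$, and is the $s$-child of $f(x)$ if $xy$ is contiguous.
If there is no occurrence, then $T$ \emph{avoids}~$P$.

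Occurrences preserve ancestry, the left-to-right order and lowest common ancestors.
Hence the preimage of a subtree of $T$ is empty or a subtree of~$P$.
The image of a leaf can be moved up until it is a child of the image of its parent (cf.~\cite[Thm.~11]{GMN23}), and we always assume that this has been done.
We also assume that $P$ has at least three vertices, as otherwise $|\cT_n(P)|\leq1$.
We let $X(C,m)$ be the set of $m$-vertex trees $F$ for which $C[F]$ avoids~$P$.
In particular, $X(\bullet,n)=\cT_n(P)$.

\subsection{Tours and blocks}

A \emph{tour} of a set of trees is an ordering of this set in which consecutive trees are close.
The reverse of a tour $J$ is denoted by~$\rev J$.
A \emph{block} is a graph that is 2-connected or a single edge.
A Cartesian product of blocks is a block, and so is the union of two blocks with at least two common vertices.
Two disjoint blocks that are joined by two disjoint paths lie in a common block, and the same holds for a block and a vertex with two neighbors in it.
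We use the following strengthening of Fleischner's theorem~\cite{Fle74}.

\begin{theorem}[\cite{CHJKN74}]\label{thm:square}
For any distinct vertices $x,y$ of a block, there is an ordering of all its vertices from $x$ to $y$ in which consecutive vertices have distance at most two.
\end{theorem}

\section{A spanning tree of the rotation graph}\label{sec:span}

Let $p$ be the first non-leaf of $P$ in postorder.
All its children are leaves.
Let $\sigma$ be the side for which $p$ is the $\sigma$-child of its parent.
If $p$ is the root, then $P$ has the shape $(\bullet,\bullet)$, and we set $\sigma:=R$.
A vertex of a tree is \emph{bad} if it has a child on every side on which $p$ has one, so every occurrence maps $p$ to a bad vertex.
A context is \emph{clean} if no subtree hanging to the left contains a bad vertex.
Thin contexts are clean.

\subsection{Replacing a subtree}

\begin{lemma}\label{lem:replace}
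Let $C$ be clean and $F\in X(C,m)$.
An $m$-vertex tree $F'$ lies in $X(C,m)$ if
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item $F'$ has no bad vertex, or
\item the root of $F$ is bad, and all bad vertices of $F'$ lie on the $\bar\sigma$-branch of its root.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f$ is an occurrence of $P$ in $C[F']$.
If the preimage of $F'$ is empty or a leaf, then $f$ uses at most the root of $F'$, and $C[F]$ contains~$P$.
So the preimage is $P(x)$ for a non-leaf~$x$.
By the choice of $p$, it lies in $P(x)$ or to the left of~$x$.
In the second case, the bad vertex $f(p)$ would lie in a subtree hanging to the left, which is impossible.
Therefore $f(p)$ lies in $F'$, and (ii) holds.

As $f(p)$ is not in the $\sigma$-subtree of any vertex of $F'$, the parent of $p$ is not mapped into $F'$, so $x=p$.
If the edge above $p$ is contiguous, then $f(p)$ must be the root of~$F'$.
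In any case, we can map $p$ to the root of $F$, and its leaves to children of this root.
This gives an occurrence in $C[F]$, a contradiction.
\end{proof}

\subsection{The parent rule}

We call $P$ \emph{aligned} if $p$ has a $\sigma$-child, and \emph{bent} otherwise.
Set $\kappa:=\sigma$ in the first case and $\kappa:=\bar\sigma$ in the second.
A vertex is \emph{marked} if it has a $\kappa$-child.
Bad vertices are marked, and for bent patterns the two notions coincide.
A tree is \emph{plain} if it has no marked vertex, that is, if it is a straight $\bar\kappa$-path.

Let $T$ be a tree that is not plain, and let $i$ be its first marked vertex in postorder.
We obtain its \emph{parent} $\pi(T)$ by rotating the following \emph{pivot edge}.
\begin{itemize}[leftmargin=7mm]
\item If $P$ is aligned, take the edge from $i$ to its $\sigma$-child.
\item If $P$ is bent, let $F$ be the largest subtree containing $i$ whose marked vertices all lie on the $\bar\sigma$-branch $s_1,\ldots,s_t$ of its root~$s_1$.
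It exists because $T(i)$ has this property, and $t\geq2$.
If some $s_h$ with $h\geq 2$ has a $\sigma$-child, take the edge to this child for the largest such~$h$.
Otherwise take the edge $s_1s_2$.
\end{itemize}
The \emph{pivot} of $T$ is the upper end of this edge, and the pivot of a plain tree is its root.
In all cases, both subtrees of the pivot are straight paths.

\begin{lemma}\label{lem:parent}
If $C$ is clean and $T\in X(C,m)$ is not plain, then $\pi(T)\in X(C,m)$.
Iterating $\pi$ reaches the plain tree after at most $2m^2$ steps.
In particular, $X(C,m)$ is connected.
\end{lemma}

\begin{proof}
All vertices before $i$ in postorder are unmarked.
So every subtree of $T$ that contains $i$ has a clean context in $C[T]$.

Let $P$ be aligned.
The rotation turns $T(i)$ into a tree whose root has $i$ as its only child, on the side~$\bar\sigma$.
Both subtrees of $i$ are still plain, and its $\sigma$-subtree has lost one vertex.
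Only $i$ can be bad in this tree, and if it is, then it was bad before.
Thus Lemma~\ref{lem:replace} applies.
After at most $m$ such steps $i$ is unmarked, and no other vertex has become marked.

Let $P$ be bent.
The $\sigma$-subtrees of $s_1,\ldots,s_t$ are $\sigma$-paths, say of sizes $w_1,\ldots,w_t$.
The rotation preserves this form of~$F$.
It either replaces the entry $w_h$ by the two entries $w_h-1,0$, or it replaces the first two entries $w_1,0$ by $w_1+1$.
As $s_1$ is bad, Lemma~\ref{lem:replace}(ii) applies.
While the modified subtree is not plain, it contains the first marked vertex, and the rule selects it again, because its maximality depends only on its context.
It becomes plain after at most $2m$ steps.

In both cases, the number of marked vertices decreases within $2m$ steps.
\end{proof}

So $\pi$ defines a spanning tree of $\cT_n(P)$, rooted at the plain tree.
We call $T'\in\cT_n(P)$ a \emph{successor} of $T$ if $\pi(T')=T$.
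The next lemma tells us where to find successors.

\begin{lemma}\label{lem:local}
Let $T'$ be a successor of $T$, and let $u$ be the pivot of~$T$.
The edge of $T$ whose rotation gives $T'$ lies in $T(u)$, or it lies in a plain subtree hanging off the path to $u$, or it joins $u$ to a parent that has no other child.
\end{lemma}

\begin{proof}
Let $S$ be the subtree of $T$ that results from $T'(i)$ in the aligned case, or from $F$ in the bent case, where $i$ and $F$ refer to~$T'$.
First suppose that $S$ is not plain.
In the aligned case $u=i$, and the third alternative holds.
In the bent case, the effect on $w_1,\ldots,w_t$ shows that the pivot does not move down, so the first alternative holds.

Now suppose that $S$ is plain.
We may assume that $T$ is not, and then $S$ precedes the first marked vertex $j$ of $T$ in postorder.
Hence $S$ lies in $L(j)$, in $R(j)$, or in a subtree hanging to the left of the path to $j$, and all of these are plain.
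The claim follows, as $u$ is $j$, an ancestor of $j$, or a child of~$j$.
\end{proof}

\section{Gray codes with two rotations}\label{sec:two}

For some patterns we show that $\cT_n(P)$ is a block.
For the remaining ones we construct a tour directly.

\subsection{Patterns that are not caterpillars}

\begin{lemma}\label{lem:noncat}
If $P$ is not a caterpillar, then $X(C,m)$ is a block for every thin $C$ and $m\geq2$.
\end{lemma}

\begin{proof}
Let $p'$ be defined like $p$, with left and right interchanged.
No non-leaf of $P$ lies to the left of $p$ or to the right of~$p'$.
As $P$ is not a caterpillar, $p$ lies to the left of~$p'$.
Every non-leaf is comparable with their lowest common ancestor~$z$.
Note that all caterpillars avoid~$P$.

We use induction on~$m$.
For $m\leq4$ every $C[F]$ is a caterpillar, so $X(C,m)$ is an edge, a pentagon, or the graph of the 3-dimensional associahedron.
For $m\geq5$, partition $X(C,m)$ into the sets $X_a$ of trees $(A,B)$ with $|A|=a$.
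By induction, $X_0$, $X_1$, $X_{m-2}$ and $X_{m-1}$ are blocks.
For $Z\in\{\lambda_{m-2},\rho_{m-2}\}$ we have the edges
\[
(\bullet,Z)\leftrightarrow(\eps,(\eps,Z)),\qquad
(\eps,(Z,\eps))\leftrightarrow((\eps,Z),\eps),\qquad
((Z,\eps),\eps)\leftrightarrow(Z,\bullet).
\]
So these four sets lie in one maximal block~$Y$.
It remains to show that $Y$ contains every $(A,B)\in X(C,m)$ with $|A|,|B|\geq2$.

Let $\mathcal A$ be the set of trees $A'$ of size $|A|$ for which $C[(A',\bullet)]$ avoids $P$, and define $\mathcal B$ symmetrically.
Both are blocks by induction, and $A\in\mathcal A$ and $B\in\mathcal B$.
We claim that $\mathcal A\times\{B\}$ or $\{A\}\times\mathcal B$ is contained in $X(C,m)$.
Consider an occurrence of $P$ in $C[(A',B')]$ with $A'\in\mathcal A$ and $B'\in\mathcal B$.
As $C$ is thin, $p$, $p'$ and $z$ are mapped into $(A',B')$.
If $z$ were mapped into $A'$, then at most the root of $B'$ would be used, contradicting $A'\in\mathcal A$.
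The same holds for $B'$, so $z$ is mapped to the root of $(A',B')$.
Occurrences in $C[(A',B)]$ and $C[(A,B')]$ could therefore be combined into one in $C[(A,B)]$, by taking the image of $L(z)$ from the second and the rest from the first.
This proves the claim.

By symmetry, assume that the block $\mathcal A\times\{B\}$ is contained in $X(C,m)$.
For each of the two straight paths $A'\in\mathcal A$ we construct a walk from $(A',B)$ to~$Y$.
First, the mirror image of Lemma~\ref{lem:parent} transforms $B$ into a straight path $B_0$ that has no vertex to which $p'$ could be mapped.
Then we rotate the edge from the root to its right child until the right subtree has at most one vertex.
During this second stage, the non-leaves outside the remaining subtree of $B_0$ are pairwise comparable, and no non-leaf lies to the right of a vertex of this subtree.
An occurrence would thus have to map $p'$ into it, so there is none.
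Each walk keeps $A'$ as a subtree on the vertices $1,\ldots,|A|$.
The two walks are therefore disjoint, and $\mathcal A\times\{B\}\subseteq Y$.
\end{proof}

\subsection{Safe vertices}

From now on, $P$ is a caterpillar.
Mirroring preserves the role of $p$, so we may assume that $\sigma=R$.
The \emph{address} of a vertex is the thin context obtained by replacing its subtree with the hole and shrinking each nonempty hanging subtree to one vertex.
An address $C$ is \emph{unsafe} if $C[P(p)]$ has an occurrence that maps $p$ to the position of the hole, and \emph{safe} otherwise.
A vertex is safe if its address is.
We have the following two properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=11mm]
\item A tree avoids $P$ if and only if all its bad vertices are safe.
\item The left child of a safe vertex is safe.
\end{enumerate}
For (S1), note that an occurrence $f$ uses only $f(p)$, its ancestors, and children of these vertices.
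For (S2), suppose that $f(p)$ is a left child.
Then the edge above $p$ is absent or a non-contiguous right edge, so $P(p)$ could equally be placed one level higher.

By (S1), disjoint subtrees of an avoiding tree, with addresses $C_j$ and sizes $m_j$, can be replaced independently by members of $X(C_j,m_j)$.
In the rest of this section, $C$ denotes a thin context for which $C[\bullet]$ avoids~$P$.

\subsection{Aligned caterpillars}

Here $p$ has a right child, and the plain trees are the left paths.

\begin{lemma}\label{lem:aligned}
If $P$ is an aligned caterpillar, then $\cT_n(P)=\{\lambda_n\}$, or $\cT_n(P)$ has a tour from $\lambda_n$ to a neighbor of~$\lambda_n$.
\end{lemma}

\begin{proof}
Let $T\in\cT_n(P)$ have first marked vertex~$i$.
The \emph{legs} of $T$ are $L(i)$, $R(i)$, and the subtrees hanging to the left of the path to~$i$.
If $T$ is plain, its only leg is~$T$.
All legs are left paths.
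By the parent rule and the proof of Lemma~\ref{lem:local}, the successors of $T$ are exactly the avoiding trees obtained by rotating an edge of a leg or by a \emph{push}.
A push rotates the edge from $i$ to its parent, provided that $i$ is a left child without a sibling.
By (S1), rotating a leg edge gives a successor if and only if its upper end is safe, or $p$ has two children and the edge is the lowest one of its leg.

Let $x_1,x_2,\ldots$ be the vertices, from bottom to top, of the leftmost leg that has an edge, and let $T_j$ arise by rotating $x_jx_{j+1}$.
Some of these may not exist.
Define $\delta(T):=T_1$ if $T_1$ is a successor.
Otherwise let $\delta(T)$ be the push successor, or $T$ itself if there is none.
We make three observations.

(1) Suppose that $T_1$ exists.
It is a successor if $p$ has two children.
If $p$ has one child and the leg is the left subtree of a vertex, then this vertex is bad and hence safe, so $T_1$ is a successor by (S2).
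In the remaining case no other leg has an edge.
By (S2), if $T_1$ is not a successor, then no leg rotation gives a successor.
Also by (S2), if $T_3$ is a successor, then so is~$T_2$.

(2) Suppose that $T_1$ is a successor.
Call a successor \emph{regular} if it arises by a leg rotation and differs from $T_1$ and $T_2$, or if it arises by a push and $p$ has two children.
In a regular successor $S$, the edge $x_1x_2$ has the same role as in $T$, and by (1), $\delta(S)$ arises by rotating it.
The two rotations commute, so $\delta(S)$ is a neighbor of~$T_1$.
Consequently, the trees $\delta(S)$ are close to each other and to $\delta(T_1)$.

(3) No leg of $T_1$ or $T_2$ has an edge, so each of these trees has at most one successor.
A push in $T_2$ moves a bad vertex to the address of~$x_4$.
Hence, if $T_2$ is a successor of $T$, then $\delta(T_2)\neq T_2$ exactly when $T_3$ is a successor of $T$, and in this case $\delta(T_2)$ and $T_3$ lie on a pentagon.
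Likewise, $\delta(T_1)$ is close to~$T_2$.
If $p$ has one child and $T_2$ is not a successor, then $\delta(T_1)=T_1$.

By induction from the leaves of the spanning tree, we construct a tour $[T]$ from $T$ to $\delta(T)$ of the set consisting of $T$ and its iterated successors.
For $T=\lambda_n$ this proves the lemma.
If $T_1$ is not a successor, then by (1) we can take $T$, followed by $\rev{[\delta(T)]}$ if $\delta(T)\neq T$.

Otherwise, choose a final piece from the following table, according to the parity of the number of regular successors.
Here $S\neq T_3$ denotes a regular successor.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{successors among }T_2,T_3&\text{odd}&\text{even}\\\hline
T_2,T_3&[T_2]\,[T_3]\,\rev{[T_1]}&[S]\,\rev{[T_3]}\;\rev{[T_2]}\;\rev{[T_1]}\\
T_2&T_2\,[S]\,\rev{[T_1]}&T_2\,\rev{[T_1]}\\
\text{none}&[S]\,\rev{[T_1]}&\rev{[T_1]}
\end{array}
\]
An even number of regular successors remains, and we group them into pieces $[S']\,\rev{[S'']}$.
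All pieces are tours by (2) and~(3).
Now $[T]$ consists of $T$, then $\rev{[T_*]}$ if there is a non-regular push successor $T_*$, then the paired pieces, and then the final piece.
This works whenever the pieces start and end at successors of $T$, since any two successors are close.

The only exception is the last table entry with $\delta(T_1)\neq T_1$.
In this case $p$ has two children, so there is no~$T_*$.
If there are no regular successors, take $T\,\rev{[T_1]}$.
Otherwise choose two of them, $S$ and $S'$, and take $T\,\rev{[S]}$, then the others in pairs, and then $[S']\,\rev{[T_1]}$.
\end{proof}

\subsection{Bent caterpillars}

Here $p$ is a right child whose only child is on the left, so a vertex is bad if and only if it has a left child.
Let $q_0,\ldots,q_r=p$, with $r\geq0$, be the maximal downward path of contiguous edges that ends at~$p$.
We distinguish three types.
\begin{itemize}[leftmargin=7mm]
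\item \emph{Type A:} The path contains a left edge.
Then all unsafe vertices have the same distance from the top of their maximal right branch, namely the number of edges of the path after its last left edge.
\item \emph{Type B:} The path has only right edges, and none of $q_0,\ldots,q_{r-1}$ has a left child.
Then the right child of an unsafe vertex is unsafe, as we can shift the images of $q_0,\ldots,q_r$ down by one step.
\item \emph{Type C:} The path has only right edges, and one of $q_0,\ldots,q_{r-1}$ has a left child.
\end{itemize}
For a given size $m$, we write
\[
V:=\rho_m,\qquad V':=(\bullet,\rho_{m-2}),\qquad D:=(\lambda_2,\rho_{m-3}),\qquad E:=(\rho_2,\rho_{m-3}).
\]
We number the positions on the right branch of the root by $0,1,\ldots$, and we let $V_t$ arise from $V$ by rotating the edge between positions $t$ and $t+1$.
Then $V_0=V'$, and for $m\geq3$ the trees $V,V',D,E,V_1$ form a pentagon in this order.

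The next proof traverses two parallel copies of a graph.
Such prisms are a familiar tool for Gray codes of distance two; see Pruesse and Ruskey~\cite{PR93}.

\begin{lemma}\label{lem:AB}
Let $P$ be of type A or~B, and let $m\geq1$.
\begin{enumerate}[label=(\alph*),leftmargin=9mm]
\item If $C$ is safe and $m\geq3$, then the trees $(A,B)\in X(C,m)$ with $|A|\geq1$ have a tour from $V'$ to~$E$.
\item We have $X(C,m)=\{V\}$, or $X(C,m)$ has a tour from $V$ to a neighbor of~$V$.
\item If $C$ is safe and $m\geq3$, then the trees $(A,B)\in X(C,m)$ with $|A|\leq1$ have a tour from $V'$ to a tree close to~$D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the statements in this order, by induction on~$m$.

\textbf{Part (a).}
By (b) for size $m-2$, the trees with $|A|=1$ have a tour that starts at $V'$ and ends at $V'$ or one of its neighbors, hence close to~$D$.
It suffices to find a tour from $D$ to $E$ of the set $U$ of trees with $|A|\geq2$.
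By (S2), all vertices on the left branch of the root are safe.

Let $H\subseteq U$ consist of the trees in which the vertices $1,2$ form a subtree~$\lambda_2$.
For $T\in H$, let $T^*\in U$ arise by replacing this subtree with~$\rho_2$.
We have $D\in H$ and $D^*=E$.
The set $H$ is connected by rotations that involve neither $1$ nor~$2$.
Indeed, Lemma~\ref{lem:parent} turns all right subtrees along the left branch into right paths, and repeatedly rotating an edge from this branch to a right child then leads to~$\lambda_m$.
Fix a spanning tree of $H$ that consists of such rotations and is rooted at~$D$.
If $ST$ is one of its edges, then $S^*$ and $T^*$ are neighbors as well.

Consider a tree in $U$ that is not of the form $T$ or $T^*$ with $T\in H$.
Let $x$ be the topmost vertex on its left branch with $|L(x)|\leq1$.
The subtree at $x$ has size $m'$ with $3\leq m'<m$.
Replacing it by $(\lambda_2,\rho_{m'-3})$ gives a tree $T\in H$, to which we \emph{assign} the original tree.
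The number $m'=|T(3)|$ is determined by~$T$.
So the trees assigned to $T$, if there are any, form a copy of a set in~(c).
They have a tour $I_T$ that starts close to $T$ and ends at a neighbor of~$T$.

For $T\in H$ with children $S_1,S_2,\ldots$ in the spanning tree, define recursively
\[
\langle T\rangle:=T,\ I_T,\ \langle S_1\rangle,\ \rev{\langle S_2\rangle},\ \langle S_3\rangle,\ \ldots,\ T^*.
\]
This is a tour.
The end of $I_T$ and all $S_j$ are neighbors of $T$, all $S_j^*$ are neighbors of $T^*$, and $T$ and $T^*$ are neighbors.
The tour $\langle D\rangle$ is the one we need.

\textbf{Part (b).}
Let $Z_t$ be the set of trees in $X(C,m)$ whose right branch has its first bad vertex at position $t$, where $0\leq t\leq m-2$.
These sets partition $X(C,m)\setminus\{V\}$, and $Z_t$ is nonempty exactly when position $t$ is safe in $C[V]$.
For safe $t\leq m-3$, part~(a) gives a tour of $Z_t$ from $V_t$ to a neighbor of~$V_{t+1}$.
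For safe $t=m-2$ we have $Z_t=\{V_t\}$.
Hence the tours for consecutive safe positions can be concatenated.

Let $h$ be the first unsafe position among $0,\ldots,m-2$, and let $h:=m-1$ if there is none.
Let $J$ be the concatenation for the positions $t<h$, and $K$ the one for the safe positions $t>h$.
Either may be empty.
The tour $J$ starts at $V_0$ and ends close to~$V$.
More precisely, it ends at a neighbor of $V_h$ if $h\leq m-2$.
For type~B the tour $K$ is empty, and for type~A it leads from $V_{h+1}$ to~$V_{m-2}$.
Thus $V,\rev J,K$ is the required tour.

\textbf{Part (c).}
Apply the construction from (b) to the right subtree.
This partitions the trees with $|A|=0$ into $V,J_0,K_0$, and those with $|A|=1$ into $V',J_1,K_1$.
Each of the tours below ends with $V,\rev{J_0}$.
So it ends at $V$ or $V_1$, both of which are close to~$D$.
If $K_0$ is empty, take
\[
V',\ \rev{J_1},\ K_1,\ V,\ \rev{J_0}.
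\]
Otherwise $P$ has type~A, and for $|A|=0$ the right subtree has a unique unsafe position $h\leq m-4$.
Adding a left child to the root destroys no occurrence, so $h$ is also the unique unsafe position for $|A|=1$.
The tour $K_0$ ends at~$V_{m-2}$.
This is a neighbor of the tree $W$ obtained from $V'$ by rotating the last edge of its right branch.
If $h<m-4$, then $K_1$ ends at $W$, and we take
\[
V',\ \rev{J_1},\ K_1,\ \rev{K_0},\ V,\ \rev{J_0}.
\]
If $h=m-4$, then $K_1$ is empty, $K_0$ consists of $V_{m-2}$ alone, and the sequence $V',J_1$ ends at a neighbor of~$W$.
In this case we take $V',J_1,V_{m-2},V,\rev{J_0}$.
\end{proof}

\begin{lemma}\label{lem:C}
Let $P$ be of type~C.
If the hole of $C$ is the root or a left child, then $X(C,m)$ is a block for all $m\geq2$.
\end{lemma}

\begin{proof}
Let $q$ be the first of $q_0,\ldots,q_{r-1}$ that has a left child.
Call a vertex \emph{active} if it is the image of $q$ in an occurrence of the pattern obtained from $P$ by deleting all proper descendants of~$q$.
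This depends only on the address.
By the shifting argument for type~B, the right child of an active vertex is active.
An unsafe vertex has an active bad vertex above it on the same right branch.
In particular, all left children are safe.

We use induction on $m$, the case $m=2$ being clear.
For $m\geq3$, call the right branch of the root the \emph{spine}, and call $|L(s)|$ the \emph{weight} of a spine vertex~$s$.
By the assumption on $C$, the first bad spine vertex is always safe.
Partition $X(C,m)$ into \emph{cells} according to the sequence of weights.
By (S1) and induction, each cell is a product of blocks and single vertices, so it is a block or a single vertex.
It contains all \emph{standard} trees with these weights, by which we mean that each left subtree of the spine is a left path, possibly with its lowest edge rotated.

The trees with no bad spine vertex, or with exactly one of weight at most two, are covered by $m-2$ pentagons.
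The $t$th pentagon contains $V$, $V_{t-1}$ and $V_t$, so together they form a block.
We add the other cells to this block by increasing number of bad spine vertices, breaking ties by increasing weight of the last bad spine vertex~$y$.
If $L(y)$ is a left path or has at least three vertices in a standard tree, then we may \emph{lower} $y$, that is, rotate the edge to its left child.
This reduces the weight at this position by one, and creates no bad spine vertex at a new address.
The result is a standard tree in an earlier cell.

Suppose that $y$ has weight at least three, or that an earlier spine vertex has weight at least two.
Take the two standard forms of the corresponding left subtree, and left paths elsewhere.
Lowering $y$ in both trees gives two disjoint edges to an earlier cell, as required.

Otherwise the cell consists of one or two trees, there are at least two bad spine vertices, and all of them except possibly $y$ have weight one.
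We lower $y$ in the tree in which $L(y)$ is a left path.
In the other tree of the cell, or in the same tree if there is only one, we use a different rotation.
Let $s$ be the first active bad spine vertex above $y$, and if there is none, let $s$ be the last bad spine vertex above~$y$.
Rotate the edge from $s$ to its left child, which replaces $s$ by two spine vertices of weight zero.

Suppose that this creates an occurrence of~$P$.
Then $q$ and $p$ are mapped to bad spine vertices.
No bad spine vertex above $s$ is active, so both images lie below~$s$.
Hence $s$ was not the last bad spine vertex above $y$, so it was active.
Therefore the image of $q$ was active before the rotation.
Its subtree is unchanged, so $P$ occurred before the rotation, a contradiction.
We have found two edges to distinct trees in earlier cells, and they are disjoint if the cell has two trees.
So the cell can be added to the block.
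\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume that $|\cT_n(P)|\geq2$.
If $P$ is not a caterpillar, or if it is a bent caterpillar of type~C, then $\cT_n(P)$ is a block by Lemma~\ref{lem:noncat} or~\ref{lem:C}.
Theorem~\ref{thm:square} then gives a tour between two neighbors.
For all other patterns, such a tour is given by Lemma~\ref{lem:aligned} or Lemma~\ref{lem:AB}(b).
\end{proof}

\section{Efficient generation}\label{sec:algo}

\subsection{Arbitrary patterns}

We traverse the spanning tree from Section~\ref{sec:span} by reverse search~\cite{AF96}.
We visit trees at even depth when entering them, and trees at odd depth when leaving them.
It is classical that this order traverses at most three edges between consecutive visits~\cite{Sek60,Uno03}; it is also used in~\cite{AM23}.
Each traversed edge is one rotation within $\cT_n(P)$, so the remaining task is to enumerate successors quickly.

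\begin{proof}[Proof of Theorem~\ref{thm:algo}]
The parent of a tree can be computed in time $\cO(n)$.
Containment of $P$ can be tested bottom-up in time $\cO(kn)$, by recording for all vertices $x$ of $P$ and $i$ of $T$ whether $P(x)$ occurs in $T(i)$, and whether it occurs there with $x$ mapped to~$i$.
Trying the $n-1$ rotations in a fixed order thus finds the next successor in time $\cO(kn^2)$.

Now let $P$ be fixed.
For a tree with one distinguished edge, the property `the tree avoids $P$ and this is its pivot edge' is first-order definable from the relations of being a left or right descendant.
Every such property is recognized by a deterministic bottom-up finite tree automaton~\cite{TW68}.
Let $\Sigma$ be its state set.
We may assume that the state of a tree also tells whether it is a left path or a right path.
The \emph{acceptance set} of a context is the set of states at its hole that lead to acceptance.

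We precompute the states of all straight paths with at most $n$ vertices, and the maps $\Sigma\to\Sigma$ that they induce when placed above a subtree.
For every $W\subseteq\Sigma$ and every such path, we also list the edges whose rotation, with the new edge distinguished, gives a state in~$W$.
This takes time and space $\cO(n^2)$.

We represent a tree $T$ with pivot $u$ by the sizes and directions of the two straight subtrees of $u$, together with an upward linked list of \emph{frames} that cover the proper ancestors of~$u$.
There are two kinds of frames.
\begin{itemize}[leftmargin=7mm]
\item A \emph{turn} is one vertex, stored with the side on which the path to $u$ continues, and with the size and state of the subtree on the other side.
\item A \emph{run} is a sequence of vertices that have only one child, all on the same side. It is stored by its side and length.
\end{itemize}
Each frame ends a context, and we store its acceptance set and the interval of labels in its hole.

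Consider a turn whose hanging subtree is a straight path.
Given the state in its hole, we obtain the acceptance set for this path in constant time, and hence the list of its edges that give successors.
For each frame $\varphi$ and each $q\in\Sigma$ we store a \emph{jump pointer}.
It gives the lowest turn at or above $\varphi$ for which this list is nonempty, assuming that the hole of $\varphi$ has state $q$, together with the resulting state in the hole of that turn.
All data of a new frame can be computed in constant time from the frame above it.

By Lemma~\ref{lem:local}, three kinds of edges can give successors.
The at most three edges at $u$ are tested directly, where the edge to the parent is needed only if $u$ has no sibling.
The edges in the two subtrees of $u$ are read from the precomputed lists.
The edges in hanging straight paths are found by following the jump pointers.
So we enumerate the successors with constant delay.
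Labels are consecutive along a straight path, so we also know which vertices of the actual tree to rotate.

In a successor, the new edge is the pivot edge.
Its list of frames therefore consists of an upper part of the old list, followed by a shortened run, or by at most one new turn and one new run.
If a new turn is at the vertex of an old turn, then its hanging subtree is the content of the old hole, whose state is supplied by the jump pointer.
Old frames are shared and never modified, so descending to a successor and returning from it both take constant time.
By Lemma~\ref{lem:parent}, the search has depth at most $2n^2$, and it uses constant memory per level.
\end{proof}

The parent rule depends only on the pair $(\sigma,\kappa)$.
Hence the same proof gives constant delay for any fixed finite set of patterns that have this pair in common.

\subsection{Friendly patterns}

We use the following description of the listing of Algorithm~S, which comes from~\cite{HHMW22} and the proof of~\cite[Thm.~3]{GMN23}.
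Every avoiding tree with $j$ vertices arises from a unique avoiding tree with $j-1$ vertices by inserting $j$ into the right branch of the root, where the part of the branch below the insertion point becomes the left subtree of~$j$.
The top and bottom insertion points are always allowed.
This defines a recursion tree of depth~$n$.
Algorithm~S lists its leaves, where on each level the insertion points are taken alternately upwards and downwards.

\begin{proof}[Proof of Theorem~\ref{thm:friendly}]
We traverse the recursion tree, using an automaton that recognizes avoidance of all given patterns.
At each node we store the right branch as a list of turns with acceptance sets.
The jump pointers now lead to the next turn directly above which an insertion is allowed, and they give the state of the subtree at this turn.
So all allowed insertions at a node are computed in time proportional to their number.
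The list for a child consists of an upper part of the old list and one new turn.
A slide between two known insertion points changes a bounded number of pointers in the actual tree.

Every inner node with $j\geq1$ has between $2$ and $n$ children.
Among the nodes visited while producing $N$ consecutive slides, at most $2n$ have a leaf outside this range.
Hence these slides take time at most $c(N+n^2)$ for some constant~$c$.
We now apply Uno's output queue~\cite{Uno03}.
Initially we fill a queue with $2n^2$ slides.
For every slide that we remove and execute, we continue the traversal for $2c$ time units, or until the queue is full.
If $N$ slides have been removed since the queue was last full, then at least $2N-n^2-1$ have been added.
So the queue does not become empty before the traversal ends.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
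(i) A tree avoids $123$ if and only if none of its right branches has three vertices.
An upward slide by two or more steps needs such a branch.
So every slide between two trees of $\cT_n(123)$ is a single rotation.

Let $w(T)$ be the sum of $j-i$ over all pairs in which $j$ is the right child of~$i$.
Suppose that rotating such an edge $ij$ leads from one avoiding tree to another.
Then $i$ is not a right child.
If $L(j)$ is empty, then $j=i+1$, and this right edge disappears.
Otherwise the root of $L(j)$ becomes the right child of~$i$.
It cannot have a right child, so it is $j-1$.
In both cases $w$ decreases by one, and therefore $\cT_n(123)$ is bipartite.

Let $M(x):=\sum_T(-1)^{w(T)}x^{|T|}$, where the sum is over all avoiding trees.
Such a tree is $\eps$, $(A,\eps)$ or $(A,(B,\eps))$ with arbitrary avoiding trees $A$ and~$B$.
In the last case, the right edge at the root contributes $|B|+1$ to~$w$.
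Hence
\[
(1-x)M(x)=1-x^2M(x)M(-x).
\]
The right-hand side is even in $x$, so $M(x)=(1+x)Q(-x^2)$ for some series $Q(y)=\sum_r a_ry^r$.
Substituting gives $Q=1/(1+y)+yQ^2$, that is,
\[
a_r=(-1)^r+\sum_{i+j=r-1}a_ia_j.
\]
These are the Riordan numbers $1,0,1,1,3,6,15,\ldots$.
By induction, $a_r\geq2a_{r-1}-1\geq3$ for all $r\geq5$.
For $n\geq8$, the sizes of the two partition classes thus differ by $a_{\lfloor n/2\rfloor}\geq3$, and there is no Hamilton path.

(ii) The trees avoiding $213$ and $312$ are the paths in which all right edges precede all left edges.
In $\lambda_n$ we have $|L(j)|=j-1$ for all~$j$.
Every other tree of the class has root $1$, so it satisfies $|L(j)|\leq j-2$ for all $j\geq2$.
A slide changes $|L(j)|$ for only one vertex~$j$.
Hence $\lambda_n$ is at least $n-1$ slides away from every other tree of the class.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}[leftmargin=7mm]
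\item Can two rotations per step and constant delay be achieved simultaneously for every pattern?
Our proof applies Theorem~\ref{thm:square} to graphs of exponential size.
\item Can the intermediate trees in Theorem~\ref{thm:main} be required to avoid the pattern as well?
\item Which patterns admit a Gray code with one rotation, or with one slide, per step?
Which finite sets of patterns admit one with a bounded number of rotations?
\end{itemize}

\begin{thebibliography}{CHJKN74}

\bibitem[AF96]{AF96}
D.~Avis and K.~Fukuda.
Reverse search for enumeration.
\emph{Discrete Appl. Math.}, 65:21--46, 1996.

\bibitem[AM23]{AM23}
A.~Amarilli and M.~Monet.
Enumerating regular languages with bounded delay.
In \emph{Proc. STACS 2023}. arXiv:2209.14878.

\bibitem[AMV24]{AMV24}
R.~Acharya, T.~M\"utze, and F.~Verciani.
Flips in colorful triangulations.
arXiv:2406.03783, 2024.

\bibitem[CHJKN74]{CHJKN74}
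G.~Chartrand, A.~M. Hobbs, H.~A. Jung, S.~F. Kapoor, and C.~St.~J.~A. Nash-Williams.
The square of a block is Hamiltonian connected.
\emph{J. Combin. Theory Ser. B}, 16:290--292, 1974.

\bibitem[DPTW12]{DPTW12}
M.~Dairyko, L.~Pudwell, S.~Tyner, and C.~Wynn.
Non-contiguous pattern avoidance in binary trees.
\emph{Electron. J. Combin.}, 19(3):P22, 2012.

\bibitem[Fle74]{Fle74}
H.~Fleischner.
The square of every two-connected graph is Hamiltonian.
\emph{J. Combin. Theory Ser. B}, 16:29--34, 1974.

\bibitem[GMN23]{GMN23}
P.~Gregor, T.~M\"utze, and Namrata.
Combinatorial generation via permutation languages. VI. Binary trees.
arXiv:2306.08420. Extended abstract in \emph{Proc. ISAAC 2023}.

\bibitem[HHMW22]{HHMW22}
E.~Hartung, H.~P. Hoang, T.~M\"utze, and A.~Williams.
Combinatorial generation via permutation languages. I. Fundamentals.
\emph{Trans. Amer. Math. Soc.}, 375:2255--2291, 2022.

\bibitem[LRR93]{LRR93}
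J.~M. Lucas, D.~Roelants van Baronaigien, and F.~Ruskey.
On rotations and the generation of binary trees.
\emph{J. Algorithms}, 15:343--366, 1993.

\bibitem[M\"ut23]{Mue23}
T.~M\"utze.
Combinatorial Gray codes---an updated survey.
\emph{Electron. J. Combin.}, DS26, 2023.

\bibitem[PR93]{PR93}
G.~Pruesse and F.~Ruskey.
Gray codes from antimatroids.
\emph{Order}, 10:239--252, 1993.

\bibitem[Row10]{Row10}
E.~S. Rowland.
Pattern avoidance in binary trees.
\emph{J. Combin. Theory Ser. A}, 117:741--758, 2010.

\bibitem[Sek60]{Sek60}
M.~Sekanina.
On an ordering of the set of vertices of a connected graph.
\emph{Publ. Fac. Sci. Univ. Brno}, 412:137--142, 1960.

\bibitem[TW68]{TW68}
J.~W. Thatcher and J.~B. Wright.
Generalized finite automata theory with an application to a decision problem of second-order logic.
\emph{Math. Systems Theory}, 2:57--81, 1968.

\bibitem[Uno03]{Uno03}
T.~Uno.
Two general methods to reduce delay and change of enumeration algorithms.
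Technical report, National Institute of Informatics, Tokyo, 2003.

\end{thebibliography}

\end{document}
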